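\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\XF}{\mathsf{XF}}
\newcommand{\AutA}{\boldsymbol{A}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Inf}{\mathrm{inf}}

\title[Simple Fragments of Temporal Logic Without Games]{Characterizing Simple Fragments of Temporal Logic Without Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Preugschat and Wilke characterized five fragments of future temporal logic over the natural numbers by conditions on the left quotient and the loop languages of a Carton--Michel automaton. We give a short, self-contained proof of these characterizations. One induction on the states of the quotient handles both ``strictly eventually'' and ``next and eventually'', one lemma on stuttering handles ``until'', and the characterization of ``eventually'' is a corollary. Two of the five characterizations are false as printed, because their condition on loops ignores the first letter. We prove them in corrected form and determine exactly which languages satisfy the printed conditions.
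\end{abstract}

\maketitle

\section{Introduction}

A property written in linear-time temporal logic (LTL) \cite{pnueli} can often be rewritten with fewer kinds of temporal operators. To decide when this is possible, one looks for a description of each fragment of LTL that can be checked on an automaton for the property.

For finite words, such descriptions are due to Cohen, Perrin, and Pin \cite{cpp} and to Etessami and Wilke \cite{ew}; a generic algebraic treatment of the unary operators has since been given by Place and Zeitoun \cite{pz}. For infinite words, the fragment with ``until'' only was treated in \cite{peled-wilke,pww}, and the fragment with ``next'' and ``eventually'' in \cite{wilke}. Preugschat and Wilke \cite{pw} then placed five fragments in a common framework based on the unambiguous automata of Carton and Michel \cite{cm}. Their main theorem describes each fragment by patterns that are forbidden in a quotient of the automaton, together with a condition on its loops.

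The proof in \cite{pw} treats the five fragments separately. Three of them are handled with Ehrenfeucht--Fra\"iss\'e games, each by its own inductive strategy for Spoiler with four cases. The proof also relies on the game theorem of \cite{ew} and the stuttering theorem of \cite{peled-wilke}. We know of no other proof of the whole theorem.

The proof given here uses no games and imports no theorem. Its core is the following observation. Suppose the states strictly below a state $q$ have already been defined by formulas. As long as a run stays at or below $q$, each backward step is then determined by information that the fragment can express. The loop condition tells us that the run is eventually at or below $q$, and from there we walk back to the first position. This argument covers two fragments at once. The third game is unnecessary, since the fragment for ``eventually'' is the intersection of two of the others.

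Several ingredients are borrowed. The framework and the patterns are those of \cite{pw}, and the correspondence between loops and periodic words comes from \cite{cm}. Induction along strongly connected components, or along Green's relations, is a standard method for finite words and trees, see \cite{cpp}, \cite[Section~2.3]{boj}, and \cite{bw}; the strategies in \cite{pw} also descend through components. The elimination of ``next'' in Lemma~\ref{lem:elim} is the device of Peled and Wilke \cite{peled-wilke}. Our contribution is the common induction of Section~\ref{sec:unary}, the resulting economy, and the following correction.

\subsection*{A note on the statement.}
For ``eventually'' and ``strictly eventually'', Theorem~3.2 of \cite{pw} requires that membership in a loop language depend only on the set of letters of a word. This is sufficient but not necessary: it fails for the atomic formula $a$ (Example~\ref{exa:counter}). Membership must be allowed to depend on the first letter as well. We prove the other three equivalences as printed and these two with the corrected condition. The printed sufficiency statements are consequences, so every true implication of the theorem is retained.

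\subsection*{Outline.}
Section~\ref{sec:background} fixes notation and Section~\ref{sec:results} states the theorem. Sections~\ref{sec:next} to~\ref{sec:stutter} contain the proof. Section~\ref{sec:printed} returns to the printed loop condition and to effectiveness, and Section~\ref{sec:open} lists questions we leave aside.

\section{Basic Notation and Background}
\label{sec:background}

Throughout, $A$ is a finite alphabet, $u,\dots,z$ are finite words, and $\alpha,\beta,\gamma$ are $\omega$-words. We write $\alpha[i,j)$ for $\alpha(i)\cdots\alpha(j-1)$ and $\alpha_i$ for the suffix $\alpha(i)\alpha(i+1)\cdots$. The set of words of length $m$ that occur infinitely often in $\alpha$ is $\Inf_m(\alpha)$.

\subsection{Temporal Logic}

Formulas are built from letters with Boolean connectives and temporal operators. We have $\alpha\models a$ if $\alpha(0)=a$; $\alpha\models\X\psi$ if $\alpha_1\models\psi$; $\alpha\models\F\psi$ if $\alpha_i\models\psi$ for some $i\ge0$; and $\alpha\models\psi\U\chi$ if there is $j\geq 0$ with $\alpha_j\models\chi$ and $\alpha_i\models\psi$ for all $i<j$. The duals of $\F$ and $\U$ are $\G$ and $\R$. The combination $\XF$ also counts as an operator in its own right. For a set $O$ of operators, an $\omega$-language is \emph{$O$-expressible} if it is defined by a formula whose temporal operators all belong to $O$.

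Call a function on $A^\omega$ \emph{$O$-definable} if it has finite range and the preimage of each value is $O$-expressible. The function $\alpha\mapsto\alpha(0)$ is definable, and so is every tuple of definable functions. Now let $f$ be $O$-definable.
\begin{enumerate}[(D1)]
\item If $\X\in O$, then $\alpha\mapsto f(\alpha_m)$ and $\alpha\mapsto\alpha[0,m)$ are $O$-definable for every $m$.
\item If $O$ is $\{\XF\}$ or $\{\X,\F\}$, then $\alpha\mapsto\{f(\alpha_i):i>0\}$ is $O$-definable. So is the function that maps $\alpha$ to the set of values $f(\alpha_i)$ taken for infinitely many $i$.
\end{enumerate}
For (D2), take Boolean combinations of the formulas $\XF\psi$ and $\neg\XF\neg\XF\psi$, where $\psi$ defines a value of $f$. In particular, $\Inf_1$ is $\{\XF\}$-definable and every $\Inf_m$ is $\{\X,\F\}$-definable.

\subsection{Generalized Carton--Michel Automata}

Let $\AutA=(A,Q,I,\cdot,\mathfrak F)$, where $Q$ is a finite set of states, $I\subseteq Q$, $\mathfrak F\subseteq 2^Q$, and $\cdot\colon A\times Q\to Q$ is extended to a left action of $A^*$. A \emph{run} on $\alpha$ is a sequence $r\in Q^\omega$ with $r(i)=\alpha(i)\cdot r(i+1)$ for all $i$. It is \emph{final} if it visits each set in $\mathfrak F$ infinitely often. The automaton is a \emph{generalized Carton--Michel automaton (GCMA)} if each $\alpha$ has a unique final run. We denote the first state of that run by $\rho(\alpha)$. The automaton recognizes $\{\alpha:\rho(\alpha)\in I\}$. By uniqueness, the final run on $\alpha$ is $\rho(\alpha_0)\rho(\alpha_1)\cdots$, and so $\rho(u\alpha)=u\cdot\rho(\alpha)$.

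A word $u\in A^+$ is a \emph{loop at} $s\in Q$ if $u\cdot s=s$ and this cycle visits every set in $\mathfrak F$. This happens if and only if $s=\rho(u^\omega)$. Indeed, repeating such a cycle gives a final run on $u^\omega$; conversely, the final run on $u^\omega$ has period $|u|$.

\subsection{From Formulas to Automata}

The automaton $\AutA_\phi$ of \cite{pw} is the usual tableau \cite{wvs} of a formula $\phi$ in negation normal form. Its states are the sets of subformulas of $\phi$, and those containing $\phi$ are initial. The state $a\cdot\Phi$ evaluates the subformulas at a position with letter $a$, given their values $\Phi$ at the next position, by laws such as $\psi\U\chi\equiv\chi\vee(\psi\wedge\X(\psi\U\chi))$. Each subformula $\psi\U\chi$ contributes the final set of states that contain $\chi$ or omit $\psi\U\chi$. The operator $\F$ is a special case, and $\G$ and $\R$ are dual.

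Labeling each position by the subformulas true there gives a final run. Every final run is this one, by induction on subformulas. Only $\psi\U\chi$ needs comment. If $\chi\vee\neg\psi$ holds at or after a position, the law forces the correct value there. Any remaining positions form a tail on which the value is constant, and the final set forces it to be false, which is correct. Hence $\AutA_\phi$ is a GCMA for the language of $\phi$. We need nothing else about it.

\section{General Approach and Individual Results}
\label{sec:results}

From now on, $\AutA$ is a GCMA and $L$ is its language.

\subsection{The General Approach}

States $s,s'$ are \emph{left congruent} if $x\cdot s\in I\Leftrightarrow x\cdot s'\in I$ for all $x\in A^*$. Let $\tau(\alpha)$ be the class of $\rho(\alpha)$. The \emph{left quotient} is the set $P=\{\tau(\alpha):\alpha\in A^\omega\}$ with the induced action of $A^*$, and we put $n=|P|$. Thus $\tau(u\alpha)=u\tau(\alpha)$, and
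\begin{equation}
\label{eq:tau}
\tau(\alpha)=\tau(\beta)\quad\text{iff}\quad x\alpha\in L\Leftrightarrow x\beta\in L\ \text{ for all }x\in A^*.
\end{equation}
In particular, $L$ is a union of sets $\tau^{-1}(q)$. The \emph{loop language} of $q\in P$ consists of the loops at states in the class $q$, so it equals $\{u\in A^+:\tau(u^\omega)=q\}$.

For $p,q\in P$, write $p\le q$ if $q=up$ for some $u\in A^*$. Write $p\sim q$ if $p\le q\le p$, and $p<q$ if $p\le q$ and $p\not\sim q$. Note that
\[
\tau(\alpha)\ge\tau(\alpha_1)\ge\tau(\alpha_2)\ge\cdots.
\]

The acceptance condition enters the rest of the proof only through the following lemma.

\begin{lem}
\label{lem:cut}
Let $\alpha\in A^\omega$. Every infinite set $J$ of positions has an infinite subset $J'$ such that $\tau(\alpha_i)=\tau(\alpha[i,j)^\omega)$ for all $i<j$ in $J'$.
\end{lem}

\begin{proof}
The final run carries the same state $s$ at infinitely many positions of $J$. Thin these out so that every final set is visited between any two of them. Then each $\alpha[i,j)$ is a loop at $s=\rho(\alpha_i)$.
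\end{proof}

\subsection{Characterization of the Individual Fragments}

The four patterns of \cite{pw} are the following configurations in $P$.
\begin{enumerate}[(T1)]
\item States $p\ne q$ and a word $z\in A^+$ with $zp=p$ and $zq=q$.
\item States $p\sim q$ and a letter $a$ with $ap\ne aq$.
\item A state $p$ and a letter $a$ with $aap\ne ap$.
\item An instance of (T1) with $p\sim q$.
\end{enumerate}

Write $u\equiv_{k+1}v$ if $u$ and $v$ have the same prefixes and suffixes of length at most $k$ and the same infixes of length at most $k+1$. A language is \emph{$(k+1)$-locally testable} if it is a union of $\equiv_{k+1}$-classes, and \emph{locally testable} if this holds for some $k$. Write $u\simeq_k v$ if $u\equiv_{k+1}v$ and the prefixes of length $k+1$ agree as well. We use the condition
\begin{equation}
\tag{$\mathrm L_k$}
\tau(u^\omega)=\tau(v^\omega)\quad\text{for all }u,v\in A^+\text{ with }u\simeq_k v.
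\end{equation}
Since ${\equiv_{k+2}}\subseteq{\simeq_k}\subseteq{\equiv_{k+1}}$ and $P$ is finite, the loop languages are all locally testable if and only if $(\mathrm L_k)$ holds for some $k$. Condition $(\mathrm L_0)$ says that membership in a loop language depends only on the first letter and the set of letters of a word. Finally, the loop languages are \emph{stutter-invariant} if $\tau((uav)^\omega)=\tau((uaav)^\omega)$ for all $u,v\in A^*$ and $a\in A$.

\begin{thm}
\label{thm:main}
Let $\phi$ be an LTL formula, let $\AutA$ be $\AutA_\phi$ or any other GCMA for the language $L$ of $\phi$, and let $O$ be an operator set from Table~\ref{tab}. The following are equivalent:
\begin{enumerate}[\rm(A)]
\item $L$ is $O$-expressible.
\item The left quotient and the loop languages of $\AutA$ meet the conditions in the row for $O$.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
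\toprule
fragment & absent from the left quotient & loop languages\\
\midrule
$\X$ & (T1) & no condition\\
$\F$ & (T2), (T3) & $(\mathrm L_0)$\\
$\XF$ & (T2) & $(\mathrm L_0)$\\
$\X,\F$ & (T4) & locally testable\\
$\U$ & (T3) & stutter-invariant\\
\bottomrule
\end{tabular}
\medskip
\caption{The five characterizations}
\label{tab}
\end{table}

The only difference from \cite{pw} is that the table there has ``1-locally testable'' in place of $(\mathrm L_0)$. As spelled out in \cite[Section~5]{pw}, this means that $\tau(u^\omega)$ depends only on the set of letters of $u$. That condition implies $(\mathrm L_0)$, and it is too strong.

\begin{exa}
\label{exa:counter}
Let $A=\{a,b\}$ and $\phi=a$. This formula lies in every fragment. But $(ab)^\omega\in L$ and $(ba)^\omega\notin L$, so by \eqref{eq:tau} the words $ab$ and $ba$ belong to different loop languages, although they contain the same letters.
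\end{exa}

The step that fails in \cite{pw} is the claim that Duplicator wins on $xu^\omega$ and $xv^\omega$ whenever $u$ and $v$ contain the same letters. The word $x$ may be empty.

\section{Characterization of the \texorpdfstring{$\{\X\}$}{X}-Fragment}
\label{sec:next}

\begin{thm}
\label{thm:next}
$L$ is $\{\X\}$-expressible if and only if {\rm(T1)} is absent.
\end{thm}

We isolate a pigeonhole argument, which is used again in the next section.

\begin{lem}
\label{lem:merge}
If $|w|\ge n^2$ and $wp\ne wp'$, then $w$ has a suffix $v$ such that $vp$ and $vp'$ are distinct and are fixed by a common word $z\in A^+$.
\end{lem}

\begin{proof}
The word $w$ has more than $n^2$ suffixes, so two of them, $v$ and $zv$, send $(p,p')$ to the same pair. We have $vp\ne vp'$ because $wp\ne wp'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:next}]
A language is $\{\X\}$-expressible exactly when, for some $k$, membership depends only on the first $k$ letters. If this holds for $L$, then \eqref{eq:tau} gives $z^kp=z^kq$ for all $p,q\in P$ and $z\in A^+$, which excludes (T1). If (T1) is absent, Lemma~\ref{lem:merge} shows that the first $n^2$ letters of $\alpha$ determine $\tau(\alpha)$.
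\end{proof}

\section{Characterization of the \texorpdfstring{$\{\XF\}$- and $\{\X,\F\}$}{XF- and X,F}-Fragments}
\label{sec:unary}

\begin{thm}
\label{thm:unary}\hfill
\begin{enumerate}[\rm(1)]
\item $L$ is $\{\XF\}$-expressible if and only if {\rm(T2)} is absent and $(\mathrm L_0)$ holds.
\item $L$ is $\{\X,\F\}$-expressible if and only if {\rm(T4)} is absent and $(\mathrm L_k)$ holds for some $k$.
\end{enumerate}
\end{thm}

The two parts are proved together.

\subsection{The Conditions Are Necessary}

Let $\TL^k$ be the set of formulas built from the atoms $\X^ia$, with $i\le k$ and $a\in A$, by Boolean connectives and $\XF$. Then $\TL^0$ is the set of $\{\XF\}$-formulas. Every $\{\X,\F\}$-formula is equivalent to a formula in some $\TL^k$, because $\F\psi\equiv\psi\vee\XF\psi$ and $\X$ commutes with $\XF$ and with the connectives.

Suppose $\chi\in\TL^k$ defines $L$. Let $E(\alpha)$ be the set of subformulas $\psi$ of $\chi$ with $\alpha\models\F\psi$. Clearly $E(\alpha)\subseteq E(u\alpha)$.

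\begin{lem}
\label{lem:E}
If $\alpha[0,k)=\beta[0,k)$ and $E(\alpha)=E(\beta)$, then $u\tau(\alpha)=u\tau(\beta)$ for all $u\in A^+$.
\end{lem}

\begin{proof}
By \eqref{eq:tau}, it suffices to show that $u\alpha$ and $u\beta$ agree on each subformula of $\chi$, for all $u\in A^+$. We use induction on the subformula. The two words have the same first $k+1$ letters, so they agree on atoms. Connectives are immediate. Finally, $u\alpha\models\XF\psi$ if and only if $\psi\in E(\alpha)$ or $v\alpha\models\psi$ for some nonempty proper suffix $v$ of $u$, and likewise for $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unary}, ``only if'']
\emph{Patterns.} Let $q=yp$ and $p=xq$, and let $z\in A^*$ be a word of length at least $k$ that fixes $p$ and $q$. Choose $\gamma$ with $\tau(\gamma)=p$. The sets $E((zxzy)^mz\gamma)$ increase with $m$, so for some $m$ the word $\alpha=(zxzy)^mz\gamma$ satisfies $E(\alpha)=E(zxzy\alpha)$. Then $\beta=zy\alpha$ satisfies $E(\beta)=E(\alpha)$ too. Both $\alpha$ and $\beta$ begin with $z$, and $\tau(\alpha)=p$ and $\tau(\beta)=q$. Lemma~\ref{lem:E} yields
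\[
up=uq\qquad\text{for all }u\in A^+.
\]
If $k=0$, we may take $z$ empty, and this excludes (T2). For any $k$, the word $z$ in an instance of (T4) can be replaced by $z^{k+1}$, and $u=z$ then gives the contradiction $p=q$.

\emph{Loops.} Let $u\simeq_kv$ with $u\ne v$. Then both words are longer than $k$. An infix of $u^\omega$ of length $k+1$ lies within $u$, or within the last $k$ letters of $u$ followed by its first $k$ letters. Hence all suffixes of $u^\omega$ and of $v^\omega$ have one and the same set $W$ of infixes of length $k+1$.

On these suffixes, the truth of a formula in $\TL^k$ depends only on the first $k+1$ letters. This follows by induction: if it holds for $\psi$, then $\F\psi$ and $\XF\psi$ both say that some word in $W$ makes $\psi$ true, so they are even constant. In particular, $E$ is constant on these suffixes. Write $u^\omega=a\alpha$ and $v^\omega=a\beta$. Lemma~\ref{lem:E} applies to $\alpha$ and $\beta$ and gives $\tau(u^\omega)=\tau(v^\omega)$. Thus $(\mathrm L_k)$ holds.
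\end{proof}

\subsection{The Conditions Are Sufficient}

Assume $(\mathrm L_k)$ and put $m=2k+1$. Assume further that either $O=\{\XF\}$, $k=0$, and (T2) is absent, or $O=\{\X,\F\}$ and (T4) is absent. In both cases $\Inf_m$ is $O$-definable. The loop condition is used only in the next lemma.

\begin{lem}
\label{lem:tail}
If $\Inf_m(\alpha)=\Inf_m(\beta)$, then $\tau(\alpha_i)=\tau(\beta_j)$ for some $i$ and $j$.
\end{lem}

\begin{proof}
Fix $yz\in\Inf_m(\alpha)$ with $|y|=k$ and $|z|=k+1$. Apply Lemma~\ref{lem:cut} to the positions $i\geq k$ with $\alpha[i-k,i+k+1)=yz$. In the resulting set choose $i$, and then $i'>i$, so large that the infixes of length $m$ of $u=\alpha[i,i')$ are exactly the words in $\Inf_m(\alpha)$. Then $u$ begins with $z$, ends with $y$, and satisfies $\tau(\alpha_i)=\tau(u^\omega)$. The same construction for $\beta$, with the same $y$ and $z$, gives $j$ and $v$ with $\tau(\beta_j)=\tau(v^\omega)$. As $u\simeq_kv$, the claim follows from $(\mathrm L_k)$.
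\end{proof}

We show by induction along $<$ that $\tau^{-1}(q)$ is $O$-expressible for every $q\in P$. Fix $q$ and suppose this is known for all $p<q$. Then
\[
g(\alpha)=\begin{cases}\tau(\alpha)&\text{if }\tau(\alpha)<q,\\ q&\text{otherwise}\end{cases}
\]
is $O$-definable, and $g(\alpha)\sim\tau(\alpha)$ whenever $\tau(\alpha)\le q$. By (D1) and (D2), the \emph{observation}
\[
o(\alpha)=\begin{cases}
\bigl(\alpha(0),\ \{g(\alpha_i):i>0\}\bigr)&\text{if }O=\{\XF\},\\[2pt]
\bigl(\alpha[0,n^2+1),\ g(\alpha_{n^2+1})\bigr)&\text{if }O=\{\X,\F\}
\end{cases}
\]
is $O$-definable as well. The forbidden pattern is used only to show that the observation determines one backward step.

\begin{lem}
\label{lem:step}
If $\tau(\alpha_1)\le q$, $\tau(\beta_1)\le q$, and $o(\alpha)=o(\beta)$, then $\tau(\alpha)=\tau(\beta)$.
\end{lem}

\begin{proof}
Let $O=\{\XF\}$. We have $g(\alpha_1)=g(\beta_j)$ for some $j>0$, so $\tau(\alpha_1)\sim\tau(\beta_j)\le\tau(\beta_1)$. By symmetry, $\tau(\alpha_1)\sim\tau(\beta_1)$. Since $\alpha(0)=\beta(0)$ and (T2) is absent, $\tau(\alpha)=\tau(\beta)$.

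Let $O=\{\X,\F\}$. Write $\alpha=aw\alpha'$ and $\beta=aw\beta'$ with $|w|=n^2$, and put $p=\tau(\alpha')$ and $p'=\tau(\beta')$. We need $wp=wp'$. We know that $p\le wp\le q$, that $p'\le wp'\le q$, and that $g(\alpha')=g(\beta')$. So either $p=p'$, and we are done, or $p\sim q\sim p'$. In the latter case $vp\sim q\sim vp'$ for every suffix $v$ of $w$. If $wp\ne wp'$, Lemma~\ref{lem:merge} would therefore produce (T4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unary}, ``if'']
The function
\[
f(\alpha)=\bigl(o(\alpha),\ \{o(\alpha_i):i>0\},\ \Inf_m(\alpha)\bigr)
\]
is $O$-definable. It suffices to show that $\tau(\alpha)=q$ and $f(\alpha)=f(\beta)$ imply $\tau(\beta)=q$, for then $\tau^{-1}(q)$ is a finite union of preimages under $f$.

We have $\tau(\alpha_i)\le q$ for all $i$. So, by Lemma~\ref{lem:tail}, there is a least $j\ge1$ with $\tau(\beta_j)\le q$. Suppose $j>1$. Then $o(\beta_{j-1})=o(\alpha_i)$ for some $i>0$, and Lemma~\ref{lem:step} gives $\tau(\beta_{j-1})=\tau(\alpha_i)\le q$, contrary to the choice of $j$. Hence $j=1$, and Lemma~\ref{lem:step}, applied to $\alpha$ and $\beta$, gives $\tau(\beta)=q$.

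This completes the induction. As a union of sets $\tau^{-1}(q)$, the language $L$ is $O$-expressible.
\end{proof}

\section{Characterization of the \texorpdfstring{$\{\U\}$- and $\{\F\}$}{U- and F}-Fragments}
\label{sec:stutter}

\begin{thm}
\label{thm:stutter}\hfill
\begin{enumerate}[\rm(1)]
\item $L$ is $\{\U\}$-expressible if and only if it is definable in LTL, {\rm(T3)} is absent, and the loop languages are stutter-invariant.
\item $L$ is $\{\F\}$-expressible if and only if {\rm(T2)} and {\rm(T3)} are absent and $(\mathrm L_0)$ holds.
\end{enumerate}
\end{thm}

A \emph{stretching} of a finite or infinite word replaces each occurrence of a letter by a nonempty finite block of copies of that letter. An $\omega$-language is \emph{stutter-invariant} if it never separates a word from one of its stretchings.

\begin{lem}
\label{lem:stutter}
$L$ is stutter-invariant if and only if {\rm(T3)} is absent and the loop languages are stutter-invariant.
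\end{lem}

\begin{proof}
The word $xaa\alpha$ is a stretching of $xa\alpha$, and $x(uaav)^\omega$ is a stretching of $x(uav)^\omega$. By \eqref{eq:tau}, this gives ``only if''.

Conversely, let $\beta$ be a stretching of $\alpha$ whose $i$-th block starts at position $h(i)$. Apply Lemma~\ref{lem:cut} to $\alpha$ and the set of all positions, obtaining $J'$. Apply it again to $\beta$ and $h(J')$, and pick $h(i)<h(j)$ in the resulting set. The word $v=\beta[h(i),h(j))$ is a stretching of $u=\alpha[i,j)$, so it arises from $u$ by finitely many duplications of letters. Therefore
\[
\tau(\alpha_i)=\tau(u^\omega)=\tau(v^\omega)=\tau(\beta_{h(i)}).
\]
The prefix $\beta[0,h(i))$ is a stretching of $\alpha[0,i)$. Since (T3) is absent, these two words act in the same way on $P$. Hence $\tau(\alpha)=\tau(\beta)$.
\end{proof}

Part (1) of the next lemma is the theorem of Peled and Wilke \cite{peled-wilke}. We include their argument because it also gives part (2).

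\begin{lem}
\label{lem:elim}\hfill
\begin{enumerate}[\rm(1)]
\item $L$ is $\{\U\}$-expressible if and only if it is definable in LTL and stutter-invariant.
\item $L$ is $\{\F\}$-expressible if and only if it is $\{\XF\}$-expressible and stutter-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
If $\beta$ is a stretching of $\alpha$, every suffix of $\beta$ that starts in the $i$-th block is a stretching of $\alpha_i$. By induction on formulas, $\alpha$ and $\beta$ therefore satisfy the same formulas without $\X$. Together with $\F\psi\equiv\psi\vee\XF\psi$, this proves both ``only if'' parts.

Call $\alpha$ \emph{stutter-free} if $\alpha(i)=\alpha(i+1)$ happens only when $\alpha_i$ is constant. Suffixes of stutter-free words are stutter-free, and every $\omega$-word is a stretching of a stutter-free one. A stutter-free word with first letter $a$ either equals $a^\omega$ or has a second letter other than $a$. So the following equivalences hold on stutter-free words:
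\begin{align*}
\X\psi&\ \leftrightarrow\ \bigvee_{a\in A}\Bigl(a\wedge\bigl((\G a\wedge\psi)\vee(a\,\U\,(\neg a\wedge\psi))\bigr)\Bigr),\\
\XF\psi&\ \leftrightarrow\ \bigvee_{a\in A}\Bigl(a\wedge\bigl((\G a\wedge\psi)\vee\F(\neg a\wedge\F\psi)\bigr)\Bigr).
\end{align*}
Applied from the inside out, the first turns any LTL formula into a $\{\U\}$-formula, since $\F$, $\G$, and $\R$ can be written with $\U$. The second turns any $\{\XF\}$-formula into an $\{\F\}$-formula. In either case the new formula agrees with the old one on stutter-free words, and its language is stutter-invariant. If the old language is stutter-invariant too, the two formulas are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stutter}]
Part (1) combines Lemmas~\ref{lem:stutter} and~\ref{lem:elim}(1). For part (2), Lemma~\ref{lem:elim}(2), Theorem~\ref{thm:unary}(1), and Lemma~\ref{lem:stutter} show that $L$ is $\{\F\}$-expressible if and only if (T2) and (T3) are absent, $(\mathrm L_0)$ holds, and the loop languages are stutter-invariant. The last condition follows from $(\mathrm L_0)$, because $uav\simeq_0uaav$.
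\end{proof}

Theorems~\ref{thm:next}, \ref{thm:unary}, and~\ref{thm:stutter} together prove Theorem~\ref{thm:main}.

\section{The Printed Loop Condition and Effectiveness}
\label{sec:printed}

The behavior seen in Example~\ref{exa:counter} is the only obstacle to the statement printed in \cite{pw}.

\begin{prop}
Let $O$ be $\{\F\}$ or $\{\XF\}$. The following are equivalent:
\begin{enumerate}[\rm(A)]
\item $L$ is $O$-expressible, and whether $u^\omega\in L$ depends only on the set of letters of $u\in A^+$.
\item The patterns listed for $O$ are absent, and the loop languages are 1-locally testable.
\end{enumerate}
\end{prop}

\begin{proof}
Since 1-local testability implies $(\mathrm L_0)$, Theorems~\ref{thm:unary} and~\ref{thm:stutter} and \eqref{eq:tau} show that (B) implies (A).

Assume (A). By the same theorems, the patterns are absent and $(\mathrm L_0)$ holds. Let $u$ and $v$ contain the same letters, and let $w$ be a cyclic shift of $v$ that begins with the first letter of $u$. The words $v^\omega$ and $w^\omega$ are suffixes of each other, so $\tau(u^\omega)=\tau(w^\omega)\sim\tau(v^\omega)$. As (T2) is absent, $xu^\omega\in L\Leftrightarrow xv^\omega\in L$ for all nonempty $x$. For empty $x$ this is part of (A). Hence $\tau(u^\omega)=\tau(v^\omega)$.
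\end{proof}

The correction does not affect the decidability results of \cite{pw}. The left quotient and finite automata for the loop languages can be computed from $\AutA$. The relation $\simeq_0$ has finitely many classes, all effectively regular, so one can test whether each loop language is a union of them.

\section{Open problems}
\label{sec:open}

Two matters are left untouched by this proof.
\begin{enumerate}[(1)]
\item The fragment $\{\XF,\U\}$ is not covered by Table~\ref{tab}. Can it be characterized by the induction of Section~\ref{sec:unary}, with a suitable observation?
\item The induction constructs formulas, but we have made no attempt to keep them small. It does not settle the questions raised in \cite{pw} on the worst-case size of such formulas and on the exact complexity of the $\{\X,\F\}$-fragment.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{boj}
M.~Boja\'nczyk.
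Languages recognised by finite semigroups, and their generalisations to objects such as trees and graphs, with an emphasis on definability in monadic second-order logic.
arXiv:2008.11635, 2020.

\bibitem{bw}
M.~Boja\'nczyk and I.~Walukiewicz.
Characterizing EF and EX tree logics.
\emph{Theoret. Comput. Sci.} 358:255--272, 2006.

\bibitem{cm}
O.~Carton and M.~Michel.
Unambiguous B\"uchi automata.
\emph{Theoret. Comput. Sci.} 297:37--81, 2003.

\bibitem{cpp}
J.~Cohen, D.~Perrin, and J.-\'E.~Pin.
On the expressive power of temporal logic.
\emph{J. Comput. System Sci.} 46(3):271--294, 1993.

\bibitem{ew}
K.~Etessami and Th.~Wilke.
An until hierarchy and other applications of an Ehrenfeucht--Fra\"iss\'e game for temporal logic.
\emph{Inform. and Comput.} 160:88--108, 2000.

\bibitem{peled-wilke}
D.~Peled and Th.~Wilke.
Stutter-invariant temporal properties are expressible without the next-time operator.
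\emph{Inform. Process. Lett.} 63(5):243--246, 1997.

\bibitem{pww}
D.~Peled, Th.~Wilke, and P.~Wolper.
An algorithmic approach for checking closure properties of temporal logic specifications and $\omega$-regular languages.
\emph{Theoret. Comput. Sci.} 195(2):183--203, 1998.

\bibitem{pz}
T.~Place and M.~Zeitoun.
A generic characterization of generalized unary temporal logic and two-variable first-order logic.
In \emph{CSL 2024}. arXiv:2307.09349.

\bibitem{pnueli}
A.~Pnueli.
The temporal logic of programs.
In \emph{FOCS 1977}, pages 46--57.

\bibitem{pw}
S.~Preugschat and Th.~Wilke.
Effective characterizations of simple fragments of temporal logic using Carton--Michel automata.
\emph{Log. Methods Comput. Sci.} 9(2:08):1--22, 2013. arXiv:1303.5956.

\bibitem{wilke}
Th.~Wilke.
\emph{Classifying Discrete Temporal Properties}.
Habilitation thesis, Christian-Albrechts-Universit\"at zu Kiel, 1998.

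\bibitem{wvs}
P.~Wolper, M.~Y.~Vardi, and A.~P.~Sistla.
Reasoning about infinite computation paths.
In \emph{FOCS 1983}, pages 185--194.

\end{thebibliography}

\end{document}
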